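\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vspace{0.4cm}\noindent{\bf #1}\ }
\newcommand{\gap}{\vspace{0.5cm}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\br}{{\bf r}}
\newcommand{\grad}{\mathop{\rm grad}}
\begin{document}

\title{The averaged weakly nonlocal symplectic structures and the
integrability of Whitham systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maltsev's averaging of a weakly nonlocal symplectic structure gives a
closed 2-form of hydrodynamic type for the $m$-phase Whitham system.
For analytic families of solutions with a regular small amplitude
limit we prove that this form is generically nondegenerate and is
inverse to a Ferapontov bracket. If the equation has one additional
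local conservation law with an independent quadratic part, the
Haantjes tensor of the Whitham system vanishes, for every $m$ and at
all amplitudes. For genuinely nonlinear scalar dispersive equations
the Whitham system then has Riemann invariants and is
semi-Hamiltonian. No Lax pair is used. A second symplectic structure
gives Riemann invariants as the roots of an explicit polynomial.
\end{abstract}

\gap

Let $\varphi=(\varphi^1,\dots,\varphi^n)$, $D=d/dx$, and let
$$
\Omega=\sum_{j\ge0}C_j(\varphi,\varphi_x,\dots)D^j+
\sum_{s=1}^r e_s\,\frac{\delta h_s}{\delta\varphi}\,D^{-1}
\Big(\frac{\delta h_s}{\delta\varphi}\Big)^{T},\qquad e_s=\pm1,
$$
be a weakly nonlocal symplectic operator ([1]). All local functions
below are real analytic in finitely many derivatives of $\varphi$. We
write $p_*$ for the linearization of a local function $p$ and
$p_*^\dagger$ for its formal adjoint, so that
$\delta p/\delta\varphi=p_*^\dagger(1)$.

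The operator $\sum e_sh_{s*}^\dagger D^{-1}h_{s*}$ is closed and has
the same nonlocal part as $\Omega$. The difference is a closed local
2-form, which is exact on a star-shaped domain (cf.\ [2], Lemma 3).
We therefore take $\Omega$ in the form
\begin{equation}\label{Om}
\Omega=c_*^\dagger-c_*+\sum_se_s\,h_{s*}^\dagger D^{-1}h_{s*}
\end{equation}
with a local covector $c$. The system
\begin{equation}\label{pde}
\varphi_t=Q(\varphi,\varphi_x,\dots)
\end{equation}
is Hamiltonian, with density $h$, if for some local functions $J_s$
\begin{equation}\label{ham}
h_{s*}Q=DJ_s,\qquad
(c_*^\dagger-c_*)Q+\sum_se_s\,h_{s*}^\dagger J_s=
\frac{\delta h}{\delta\varphi}.
\end{equation}
The second relation means that there is a differential operator $b$
with local coefficients such that, for every $\xi(x)$,
\begin{equation}\label{b}
Q\cdot c_*\xi-\xi\cdot c_*Q+\sum_se_sJ_s\,h_{s*}\xi-h_*\xi=D(b\xi).
\end{equation}

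\gap

Suppose that (\ref{pde}) has a family of $m$-phase solutions
$$
\varphi=\Phi\big(k(U)x+\omega(U)t+\theta_0,\,U\big),\qquad U\in M,
$$
where $M$ is a connected $N$-dimensional manifold and $\Phi,k,\omega$
are analytic. Let $\av{\,\cdot\,}$ be the mean over the torus of
phases $\theta$, and put
$\partial_\alpha=\partial/\partial\theta^\alpha$. In the Whitham method
([4,5,6]) one takes $\varphi=\Phi(\theta,U(X,T))$ and replaces the
derivatives in $x$ and $t$ by
$$
D_x=k^\alpha\partial_\alpha+\epsilon\,\partial_X,\qquad
D_t=\omega^\alpha\partial_\alpha+\epsilon\,\partial_T .
$$
Then $D_t\varphi-Q=\epsilon f+O(\epsilon^2)$, with $f$ linear in
$U_X,U_T$. Put $L=\omega^\alpha\partial_\alpha-Q_*$. The Whitham
conditions are $k_T=\omega_X$ and $\av{\kappa\cdot f}=0$ for all smooth
$\kappa(\theta,U)$ with $L^\dagger\kappa=0$. As in [2,3], we assume that
they reduce to a system
\begin{equation}\label{wh}
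U_T=V(U)\,U_X,
\end{equation}
and we take $V$ analytic.

\gap

Maltsev [2,3] proved that (\ref{wh}) has a symplectic structure of
hydrodynamic type if the family carries $m$ auxiliary commuting flows.
The structure is described by a map of $M$ into a pseudo-Euclidean
space. His theorem does not say that it is nondegenerate. It is also
pointed out in [3] that the normal connection of such a map need not be
flat. The structure could thus fail to correspond to a Ferapontov
bracket [7], and could be unrelated to Tsarev's method of integration
[8]. That averaging should produce Ferapontov brackets was expected in
[9]. The averaging of brackets in [10] does not decide this, since
$\Omega^{-1}$ is usually not weakly nonlocal. Riemann invariants of
multiphase Whitham systems have come, as far as we know, only from Lax
pairs or explicit solutions ([11,12]).

We prove nondegeneracy and flatness for all families with a regular
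small amplitude limit. We then show that a single further conservation
law of (\ref{pde}) leads to Riemann invariants (Theorems 2 and 3).

Two ingredients have predecessors. For one-phase waves of Korteweg-type
systems with a constant local bracket, the small amplitude limit in
action variables was analysed in [13]. For equations that are already
of hydrodynamic type, an extra conservation law or a symmetry is known
to constrain the Haantjes tensor: see [14] for chains, and [15,16] for
finite systems ([16], Corollary 4.11, concerns a single symmetry).
Lemma 3 below is a criterion of this kind, and we do not claim it as
new. The main point is that the hypotheses of such a criterion can be
verified for Whitham systems with any number of phases, without knowing
the solutions.

\gap

We first put the averaging procedure in the form we need.

\head{Definition 1.}{\it Potentials of the family are analytic
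functions $W_s(\theta,U)$ on the tori such that
$$
k^\alpha\partial_\alpha W_s=h_s-\av{h_s},\qquad
\omega^\alpha\partial_\alpha W_s=J_s-\av{J_s}.
$$}

\head{Lemma 1.}{\it Let ${\rm rank}\,dk=m$. Potentials exist in each of
the following cases.

a) As in [2], there are $m$ local flows which conserve the densities
$h_s$ and shift the phases with a nondegenerate matrix of frequencies.

b) For every $\bn\in\mathbb Z^m\setminus0$, the function
$\omega\cdot\bn$ does not vanish identically on any open piece of the
hypersurface $k\cdot\bn=0$.}

\head{Proof.}Denote Fourier components by a superscript $\bn$. The
conservation law gives
$(\omega\cdot\bn)h_s^\bn=(k\cdot\bn)J_s^\bn$. In case b) it follows that
$h_s^\bn=0$ on $k\cdot\bn=0$. In case a) the same follows from the
corresponding relations for the $m$ flows.

Use $k$ as part of the coordinates. Near any torus we have
$|h_s^\bn|\le Ce^{-\delta|\bn|}$ for $k$ in a complex polydisc of radius
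$3\delta$ with real centre, the other variables lying in a fixed complex
neighbourhood. Take $k$ in the polydisc of radius $\delta$, and an index
$\beta$ with $n_\beta\ne0$. If $|k\cdot\bn|<\delta|n_\beta|$, shift
$k^\beta$ by $-(k\cdot\bn)/n_\beta$. The new point $k'$ and its real part
both lie on $k\cdot\bn=0$, so $h_s^\bn(k')=0$. The Cauchy inequality now
gives
$$
|h_s^\bn/(k\cdot\bn)|\le C\delta^{-1}e^{-\delta|\bn|},
$$
and for $|k\cdot\bn|\ge\delta|n_\beta|$ this bound is obvious. Hence
$W_s=\sum_{\bn\ne0}h_s^\bn/(ik\cdot\bn)$ is analytic and satisfies both
equations. A solution with zero mean is unique, so the local solutions
agree. Lemma 1 is proved.

\gap

From now on the family is assumed to have potentials. Define
\begin{equation}\label{IB}
\begin{aligned}
I_\alpha&=\av{c\cdot\partial_\alpha\Phi}+
\tfrac12\sum_se_s\av{h_s\,\partial_\alpha W_s},\\
B_\alpha&=-\av{b\,\partial_\alpha\Phi}+
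\tfrac12\sum_se_s\av{J_s\,\partial_\alpha W_s}.
\end{aligned}
\end{equation}
The $I_\alpha$ are the action variables of [2]. Let $E$ be the space
$\mathbb R^{2m+r}$ of triples $(k,I,y)$, with the scalar product
$(\cdot\,,\cdot)$ given by $2k^\alpha I_\alpha+\sum e_sy_s^2$. Put
$$
F=(k,I,\av{h_s}),\qquad G=(\omega,B,\av{J_s}),\qquad
H=\av h,\qquad g=(dF,dF).
$$

\head{Theorem 1.}{\it The maps $F,G:M\to E$ satisfy
\begin{equation}\label{FG}
dG=dF\circ V,\qquad dH=(G,dF).
\end{equation}
Thus (\ref{wh}) has the symplectic structure
$\bar\Omega_{\nu\mu}=(\partial_\nu F,\partial_X^{-1}\partial_\mu F)$
with Hamiltonian $\int H\,dX$. Any local conservation law $p_*Q=Dj$
gives $d\av j=d\av p\circ V$.}

\gap

With potentials in place of the auxiliary flows, this is the theorem of
[2,3]. We include a proof because we need the flux $G$. The idea of
obtaining the action balance from phase shifts is due to Hayes [17].

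\head{Proof.}Let $\xi$ be the derivative of the exact solution along a
tangent vector to $M$, and denote this derivative by a dot. Then
$\xi=\dot\Phi+(x\dot k^\alpha+t\dot\omega^\alpha)\partial_\alpha\Phi$, and
(\ref{b}) gives
$$
(h-c\cdot Q)\dot{\vphantom{h}}\,=\sum_se_sJ_s\dot h_s-(c\cdot\xi)_t-(b\xi)_x .
$$
Average over $\theta_0$ and put $x=t=0$. Since
$\av{c\cdot Q}=\omega^\alpha\av{c\cdot\partial_\alpha\Phi}$, we get
$$
dH=\omega^\alpha d\av{c\cdot\partial_\alpha\Phi}
-\av{b\,\partial_\alpha\Phi}\,dk^\alpha+\sum_se_s\av{J_s\,dh_s}.
$$
For fixed $s$ let
$w_{\alpha\beta}=\av{\partial_\alpha W_s\,\partial_\beta W_s}$.
Integration by parts gives
$\av{\partial_\alpha W_s\,d\partial_\beta W_s}=\frac12dw_{\alpha\beta}$.
Therefore
$$
\av{J_s\,dh_s}=\av{J_s}\,d\av{h_s}
+\tfrac12\omega^\alpha d(w_{\alpha\beta}k^\beta)
+\tfrac12\omega^\alpha w_{\alpha\beta}\,dk^\beta .
$$
Here $w_{\alpha\beta}k^\beta=\av{h_s\partial_\alpha W_s}$ and
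$\omega^\alpha w_{\alpha\beta}=\av{J_s\partial_\beta W_s}$. This proves
$dH=(G,dF)$.

Now let $\varphi=\Phi(\theta,U(X,T))+\epsilon\varphi_1(\theta)$ with
arbitrary $\varphi_1$, so that
$D_t\varphi-Q=\epsilon\tilde f+O(\epsilon^2)$ with
$\tilde f=f+L\varphi_1$. We compute modulo $\epsilon^2$ at a point where
$U_T=VU_X$. There $k_T=\omega_X$, so $D_x$ and $D_t$ commute to this
order. Averaging $D_tp-D_xj=\epsilon p_*\tilde f$ gives
\begin{equation}\label{bal1}
\av p_T-\av j_X=\av{\tilde f\cdot\delta p/\delta\varphi}.
\end{equation}
Next use (\ref{b}) with $\xi=\partial_\alpha\varphi$, together with
$\av{D_t(c\cdot\xi)}=\av{\xi\cdot c_*D_t\varphi-D_t\varphi\cdot c_*\xi}$.
This yields
\begin{equation}\label{bal2}
\epsilon\av{c\cdot\partial_\alpha\Phi}_T+
\epsilon\av{b\,\partial_\alpha\Phi}_X=
\sum_se_s\av{J_s\,\partial_\alpha h_s}+
\epsilon\av{\tilde f\cdot(c_*^\dagger-c_*)\partial_\alpha\Phi}.
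\end{equation}
Write the values of $h_s,J_s$ on $\varphi$ as
$$
h_s=\av{h_s}(U)+D_xW_s+\epsilon h^1,\qquad
J_s=\av{J_s}(U)+D_tW_s+\epsilon J^1 .
$$
To leading order, $D_th^1-D_xJ^1$ differs from $h_{s*}\tilde f$ by a term
independent of $\theta$. Integrating by parts, we find
$$
\av{J_s\,\partial_\alpha h_s}=\av{D_tW_s\;D_x\partial_\alpha W_s}
+\epsilon\av{\partial_\alpha W_s\;h_{s*}\tilde f},
$$
\begin{align*}
2\av{D_tW_s\;D_x\partial_\alpha W_s}
&=\av{D_x(\partial_\alpha W_s\,D_tW_s)-D_t(\partial_\alpha W_s\,D_xW_s)}\\
&=\epsilon\av{J_s\partial_\alpha W_s}_X-\epsilon\av{h_s\partial_\alpha W_s}_T .
\end{align*}
So (\ref{bal2}) becomes
\begin{equation}\label{bal3}
(I_\alpha)_T-(B_\alpha)_X=\av{\tilde f\cdot\kappa_\alpha},\qquad
\kappa_\alpha=(c_*^\dagger-c_*)\partial_\alpha\Phi+
\sum_se_sh_{s*}^\dagger\partial_\alpha W_s .
\end{equation}
The left sides of (\ref{bal1}) and (\ref{bal3}) do not depend on
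$\varphi_1$. Hence $L^\dagger$ annihilates $\delta p/\delta\varphi$ and
$\kappa_\alpha$, and the right sides vanish by the Whitham conditions.
Since $U_X$ is arbitrary, Theorem 1 is proved.

\gap

We now describe the families to which the main results apply.

\head{Definition 2.}{\it The family has a harmonic limit if an open part
of $M$ has coordinates $(k,\rho,u)$ of the following kind. The vector $k$
runs over a box in $\mathbb R^m$, $u$ is close to a point
$u_0\in\mathbb R^d$, and $\rho_1,\dots,\rho_m>0$ are small. With
$z_\alpha=\sqrt{\rho_\alpha}\,e^{i\theta^\alpha}$, the function $\Phi$ is
analytic in $(z,\bar z,k,u)$ and $\omega$ is analytic in $(k,\rho,u)$,
including at $z=0$, and
\begin{equation}\label{harm}
\begin{gathered}
\Phi=\varphi_0(u)+\sum_\alpha\big(z_\alpha\xi_\alpha(k^\alpha,u)+
{\rm c.c.}\big)+O(|z|^2),\\
\omega^\alpha=\omega_\alpha(k^\alpha,u)+O(\rho).
\end{gathered}
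\end{equation}
The constant states $\varphi_0(u)$ lie in the domain of the local
functions.}

\gap

Unless $u$ is shown we put $u=u_0$, and primes denote derivatives in $k$.
Call a density $p$ {\it critical} if $\delta p/\delta\varphi=0$ at
$\varphi_0$. Let $\hat p(k)$ and $\hat\Omega(k)$ be the symbols
($D\to ik$) of $(\delta p/\delta\varphi)_*$ and $\Omega$ at $\varphi_0$.
For a critical $p$ put
$$
\sigma_\alpha(k)=i\,\bar\xi_\alpha\cdot\hat\Omega\,\xi_\alpha,\qquad
\pi_\alpha(k)=\bar\xi_\alpha\cdot\hat p\,\xi_\alpha/\sigma_\alpha,
$$
$$
g_0=\sum_se_s\big(dh_s(\varphi_0(u))\big)^2,\qquad
Z_p=g_0^{-1}\,\partial_u^2\,p(\varphi_0(u)).
$$
Thus $\pi_\alpha$ is the linear dispersion law generated by $p$. By
(\ref{ham}), the density $\tilde h=h-\sum e_sJ_s(\varphi_0)h_s$ is
critical. The matrix $V_0=Z_{\tilde h}$ is that of the dispersionless
system. We will see that $Z_p$ commutes with $V_0$ when $p$ is conserved.

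\head{Definition 3.}{\it The harmonic limit is regular if $g_0$ is
nondegenerate, $V_0$ has distinct (possibly complex) eigenvalues
$v_1,\dots,v_d$, and none of the functions $\sigma_\alpha$,
$\omega_\alpha''$ is identically zero.

A critical conserved density $p$ is independent if, for each $\alpha$,
the functions $1,k,\omega_\alpha(k),\pi_\alpha(k)$ are linearly
independent, and no three of the points $(v_i,w_i)$ are collinear. Here
$w_i$ is the eigenvalue of $Z_p$ on the $i$-th eigenvector of $V_0$. The
last condition is empty for $d\le2$.}

\head{Theorem 2.}{\it Let the family have a regular harmonic limit.

1) The metric $g$ is nondegenerate outside a proper analytic subset of
$M$, and there $F$ is an immersion with flat normal connection. Locally
$\bar\Omega$ is inverse to the Ferapontov operator
\begin{equation}\label{Fer}
\Pi^{\nu\mu}=g^{\nu\mu}\partial_X-g^{\nu\sigma}\Gamma^\mu_{\sigma\lambda}U^\lambda_X
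+\sum_a\varepsilon_a(A_aU_X)^\nu\,\partial_X^{-1}(A_aU_X)^\mu,
\end{equation}
and (\ref{wh}) is the Hamiltonian system $U_T=\Pi\,dH$. Here $A_a$ are
the Weingarten operators of a parallel orthonormal normal frame
${\sf N}_a$, and $\varepsilon_a=({\sf N}_a,{\sf N}_a)$.

2) If (\ref{pde}) has one independent conserved density, the Haantjes
tensor of $V$ vanishes on all of $M$.

3) If, in addition, $V$ has simple spectrum at one point, then near every
point of a dense open subset of $M$ the system (\ref{wh}) has $N$ Riemann
invariants (complex for nonreal velocities) and is semi-Hamiltonian.}

\gap

For scalar equations all the conditions can be read off from
(\ref{pde}), and the spectrum is automatically simple. Let $n=1$, and let
the constants $\varphi=u$ near $u_0$ be solutions. Denote by
$i\omega(k,u)$ the symbol of $Q_*$ at $\varphi=u$, and put
$v(u)=\omega'(0,u)$ and $\Lambda(k)=ik\hat\Omega(k)$.

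\head{Theorem 3.}{\it Suppose that $\Lambda(0)\ne0$, $v_u(u_0)\ne0$, and
$\omega(k,u_0)$ is not linear in $k$. Suppose that there is a critical
conserved density $p$ for which the polynomial $\hat p$ is not a linear
combination of $\Lambda$ and $\Lambda\omega/k$. Take any $m$, and any
family with a harmonic limit in which $\varphi_0(u)=u$, $\xi_\alpha=1$.
Then, on a dense open subset of $M$, the Whitham system has distinct
velocities and $2m+1$ Riemann invariants, is semi-Hamiltonian, and is
Hamiltonian with respect to (\ref{Fer}).}

\gap

Since $\Lambda(0)=g_0\ne0$, any conserved density becomes critical after
subtracting a multiple of some $h_s$. The condition on $p$ then holds,
for example, if $\hat p$ has higher degree than $\Lambda\omega/k$.

\gap

The proofs use three lemmas on the system (\ref{FG}). Let $\nabla$ be the
Levi-Civita connection of $g$. An operator is called cyclic if its minimal
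and characteristic polynomials coincide. Every operator commuting with it
is then a polynomial in it.

\head{Lemma 2.}{\it The operator $V$ is symmetric with respect to $g$.
Where $\det g\ne0$, we have $(\nabla_\ba V)\bb=(\nabla_\bb V)\ba$, and all
Weingarten operators commute with $V$. If $dP\circ V$ is closed for a
function $P$, then $Z=\nabla\grad P$ commutes with $V$.}

\head{Proof.}The exterior derivative of $dH=(G,dF)$ gives the symmetry.
Let ${\rm II}$ be the second fundamental form. The tangential and normal
parts of $d(dF\circ V)=0$ are
$$
(\nabla_\ba V)\bb=(\nabla_\bb V)\ba,\qquad
{\rm II}(\ba,V\bb)={\rm II}(V\ba,\bb).
$$
By the first of these, $d(dP\circ V)=0$ reads
$g(Z\ba,V\bb)=g(Z\bb,V\ba)$. Lemma 2 is proved.

\gap

For a polynomial $\zeta$ we denote its divided differences by
$\zeta[x_1,x_2]$ and $\zeta[x_1,x_2,x_3]$.

\head{Lemma 3.}{\it Let $Z$ be as in Lemma 2. Suppose that at some point
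$\det g\ne0$, $V$ is cyclic with eigenvalues of multiplicity at most two,
and $Z=\zeta(V)$. Suppose that $\zeta[\lambda_1,\lambda_2,\lambda_3]\ne0$
for any three members of the list of eigenvalues, written with
multiplicities. Then the Haantjes tensor of $V$ vanishes near this point.}

\head{Proof.}The hypotheses are open, and locally $Z=\sum_{j<N}\zeta_j(U)V^j$
with smooth $\zeta_j$. On vector-valued bilinear forms $S$ at a point,
define commuting operators
$$
x_1S=S(V\cdot\,,\cdot),\qquad x_2S=S(\cdot\,,V\cdot),\qquad x_3S=VS.
$$
The form $\Theta(\ba,\bb)=(\nabla_\ba V)\bb$ is symmetric. So the Nijenhuis
tensor of $V$ is $(x_1-x_2)\Theta$, and its Haantjes tensor is
$\Delta\Theta$, where
$$
\Delta=(x_1-x_2)(x_1-x_3)(x_2-x_3).
$$
Call a form negligible if it is a sum of terms $l(\ba)C\bb$ and
$l(\bb)C\ba$, where $l$ is a covector and $C$ commutes with $V$. The
operator $(x_1-x_3)(x_2-x_3)$ annihilates negligible forms.

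Differentiating $Z=\sum\zeta_jV^j$ shows that $(\nabla_\ba Z)\bb$ equals
$\zeta[x_2,x_3]\Theta$ up to a negligible form. Hence, up to a negligible
form,
$$
(\nabla_\ba Z)\bb-(\nabla_\bb Z)\ba=
\big((x_2-x_1)\,\zeta[x_1,x_2,x_3]\,\Theta\big)(\ba,\bb).
$$
By the Ricci identity and the Gauss equation the left side equals
$$
\sum_a\varepsilon_a\big(dP(A_a\bb)\,A_a\ba-dP(A_a\ba)\,A_a\bb\big),
$$
for any orthonormal normal frame. This is negligible by Lemma 2. Therefore
$\zeta[x_1,x_2,x_3]\,\Delta\Theta=0$.

Decompose the complexified space of forms into the joint generalized
eigenspaces of $x_1,x_2,x_3$, labelled by triples
$(\lambda_1,\lambda_2,\lambda_3)$. If the triple is part of the list of
eigenvalues, $\zeta[x_1,x_2,x_3]$ is invertible on the corresponding
space. If a simple eigenvalue occurs twice in the triple, one factor of
$\Delta$ is zero there. The remaining triples are
$(\lambda,\lambda,\lambda)$ with $\lambda$ double. On such a space
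$\Delta$ is, up to sign, the Vandermonde determinant of the operators
$x_i-\lambda$, whose squares are zero. Thus $\Delta\Theta=0$. Lemma 3 is
proved.

\head{Lemma 4.}{\it Let $V$ have distinct eigenvalues $\lambda_i$ with
eigenvector fields $\br_i$, and let $[\br_j,\br_i]=\sum_lc_{ji}^l\br_l$.
Then $g_i=g(\br_i,\br_i)$ satisfies
\begin{equation}\label{lame}
\br_jg_i=2g_i\Big(c_{ji}^i+\frac{\br_j\lambda_i}{\lambda_j-\lambda_i}\Big),
\qquad j\ne i.
\end{equation}
Nondegeneracy of $g$ is not required.}

\head{Proof.}The vectors $F_i=\br_iF$ are mutually orthogonal, and
$\br_iG=\lambda_iF_i$. Applying $[\br_j,\br_i]$ to $G$ and to $F$, we obtain
$$
(\lambda_i-\lambda_j)\,\br_jF_i+(\br_j\lambda_i)F_i-(\br_i\lambda_j)F_j=
\sum_lc_{ji}^l(\lambda_l-\lambda_j)F_l .
$$
The scalar product with $F_i$ gives (\ref{lame}). Lemma 4 is proved.

\head{Proof of Theorem 2.}The plan is to check the hypotheses of Lemma 3
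at small nonzero amplitude, and then to use analyticity.

\vspace{0.2cm}

{\it Step 1. Choice of the wave numbers.} Choose $k_0$ so that
$k_0^\alpha$, $\sigma_\alpha(k_0^\alpha)$ and $\omega_\alpha''(k_0^\alpha)$
are nonzero, and the numbers $v_i$, $\omega'_\alpha(k_0^\alpha)$ are
distinct. For statement 2) we require two more things of the points
$(v_i,w_i)$ and $(\omega'_\alpha,\pi'_\alpha)(k_0^\alpha)$:

(i) no three of them are collinear;

(ii) the tangent to the curve
$\mathcal C_\alpha:k\mapsto(\omega'_\alpha,\pi'_\alpha)$ at $k_0^\alpha$
contains none of the other points.

This can be arranged. By independence, $\mathcal C_\alpha$ does not lie in
a line, so it meets a given line only at isolated values of $k$. Its
tangents pass through a given point $(v,w)$ only at isolated values of
$k$, since otherwise $(\pi'_\alpha-w)/(\omega'_\alpha-v)$ would be
constant. So $k_0^1,\dots,k_0^m$ can be chosen one after another, each
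outside a discrete set. Let $O$ be the point $(k_0,0,u_0)$.

\vspace{0.2cm}

{\it Step 2. Analyticity at zero amplitude.} Condition b) of Lemma 1 holds
near $O$. Indeed, suppose that $\omega\cdot\bn$ vanishes on a piece of
$k\cdot\bn=0$. Then its gradient in $k$ is proportional to $\bn$, so $\bn$
is an eigenvector of a matrix close to ${\rm diag}(\omega'_\alpha)$. The
direction of $\bn$ is therefore close to a coordinate axis, which
contradicts $k\cdot\bn=0$.

The proof of Lemma 1 applies without change in the variables
$(z,\bar z,k,u)$. So the potentials with zero mean are analytic at $z=0$.
An analytic function of $z,\bar z$ invariant under the torus is analytic
in $\rho$. Hence $F$, $G$ and all averages are analytic in $(k,\rho,u)$
near $O$.

By (\ref{IB}), $I_\alpha$ and $B_\alpha$ vanish when $\rho_\alpha=0$. Let
$\psi$ be the part of (\ref{harm}) linear in $z,\bar z$. The quadratic
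part of $I_\alpha$ is $\frac12\av{\psi\cdot\Omega\,\partial_\alpha\psi}$,
with $\Omega$ taken at $\varphi_0$. For a critical $p$, the quadratic part
of $\av p$ is $\frac12\av{\psi\cdot(\delta p/\delta\varphi)_*\psi}$. So at
$u=u_0$
\begin{equation}\label{exp}
I_\alpha=\rho_\alpha\big(\sigma_\alpha(k^\alpha)+O(\rho)\big),\qquad
\av p=p(\varphi_0)+\sum_\alpha\pi_\alpha(k^\alpha)I_\alpha+O(|I|^2).
\end{equation}
We take $(k,I,u)$ as coordinates near $O$ and put
$\bk_\alpha=\partial/\partial k^\alpha$. On $I=0$ the averages of local
functions do not depend on $k$. Hence at $O$ we have
$g(\bk_\alpha,\cdot)=dI_\alpha$, and $g$ equals $g_0$ on the
$u$-directions. It follows that $\det g(O)\ne0$. Then (\ref{FG}) extends
$V$ analytically to a neighbourhood of $O$, and Lemma 2 holds there.

\vspace{0.2cm}

{\it Step 3. The operators $V$ and $Z$ near $O$.} Let $p$ be any critical
conserved density, and put
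$$
P=\av p-\sum_\alpha\pi_\alpha(k_0^\alpha)I_\alpha,\qquad
Z=\nabla\grad P,\qquad \tilde H=H-(G(O),F).
$$
By Theorem 1, $dP\circ V$ is closed, so $[V,Z]=0$. Also $dP(O)=0$. With
$\partial^2$ denoting the Hessian in our coordinates,
$$
g(Z\cdot\,,\cdot)=\partial^2P-\big(dF(\grad P),\partial^2F\big),\qquad
g(V\cdot\,,\cdot)=\partial^2\tilde H-\big(G-G(O),\partial^2F\big).
$$
In both formulas the vector multiplying $\partial^2F$ vanishes at $O$.
Moreover $d\tilde H=(G-G(O),dF)$ shows that $\tilde H$ has an expansion of
the same form as $P$, with $\tilde h,\omega_\alpha$ in place of
$p,\pi_\alpha$.

Consider the ray $k=k_0$, $u=u_0$, $I_\alpha=\tau\iota_\alpha$, where
$\iota_\alpha={\rm sgn}\,\sigma_\alpha$. It lies in $M$ for small $\tau>0$.
Along it $g(\bk_\alpha,\bk_\alpha)=O(\tau^2)$ and
$\partial^2F(\bk_\alpha,\bk_\alpha)=O(\tau)$. Let $(S,\mu_\alpha)$ denote
either $(V,\omega_\alpha)$ or $(Z,\pi_\alpha)$. From (\ref{exp}) we get
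\begin{equation}\label{S}
S(O)\bk_\alpha=\mu'_\alpha\bk_\alpha,\qquad
g(S\bk_\alpha,\bk_\alpha)=\tau\iota_\alpha\mu''_\alpha+O(\tau^2),
\end{equation}
with derivatives taken at $k_0^\alpha$.

At $O$ the span $K$ of the $\bk_\alpha$ is isotropic and invariant under
$V$ and $Z$. Its orthogonal complement $K^\perp$ is spanned by $K$ and the
$u$-directions. On $K^\perp/K$ the operators $V,Z$ induce $V_0,Z_p$, which
therefore commute. The quotient by $K^\perp$ is dual to $K$. So $V(O)$ has
the simple eigenvalues $v_i$, on whose eigenvectors $Z(O)$ acts as $w_i$,
and the double eigenvalues $\omega'_\alpha$.

\vspace{0.2cm}

{\it Step 4. The double eigenvalues.} Let $E_\alpha(\tau)$ be the invariant
plane of $V$ that belongs to the two eigenvalues $\lambda_\alpha^\pm$ close
to $\omega'_\alpha$. It is analytic in $\tau$, nondegenerate for $g$, and
invariant under $Z$. A symmetric operator on a nondegenerate plane which
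has an isotropic eigenvector has a double eigenvalue. Hence half the trace
of $S$ on $E_\alpha(\tau)$ is $\mu'_\alpha+O(\tau)$.

Let $S^\circ$ be the traceless part of $S$ on $E_\alpha(\tau)$, and let
$\ba=\bk_\alpha+O(\tau)$ be the spectral projection of $\bk_\alpha$ to this
plane. We have $g(\ba,\ba)=O(\tau)$ and
$(S-\mu'_\alpha)\bk_\alpha=O(\tau)$. So (\ref{S}) gives
\begin{equation}\label{key}
g(S^\circ\ba,\ba)=\tau\iota_\alpha\mu''_\alpha+O(\tau^2).
\end{equation}
Since $\omega''_\alpha\ne0$, it follows that $V^\circ\ne0$ for small
$\tau>0$. Thus $V$ is cyclic on each plane $E_\alpha$, and therefore on the
whole tangent space. Commutation gives $Z^\circ=\eta_\alpha(\tau)V^\circ$,
and by (\ref{key})
\begin{equation}\label{slope}
\eta_\alpha(\tau)\to\pi''_\alpha/\omega''_\alpha\qquad(\tau\to0).
\end{equation}

\vspace{0.2cm}

{\it Step 5. Statement 1).} By analyticity, $\det g\ne0$ and $V$ is cyclic
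outside a proper analytic subset of $M$. There the Weingarten operators
are polynomials in $V$ by Lemma 2, so they commute with each other. By the
Ricci equation the normal connection is flat. Ferapontov's theorem [7]
states that for such an immersion (\ref{Fer}) is a Poisson operator.

For a covector field $\varpi(X)$ put
$$
Y=dF(g^{-1}\varpi)+\sum_ay_a{\sf N}_a,\qquad
(y_a)_X=-\varepsilon_a\varpi(A_aU_X).
$$
The Gauss and Weingarten formulas give $Y_X=dF(\Pi\varpi)$. Hence
$\bar\Omega\,\Pi\varpi=(Y,dF)=\varpi$, with the usual freedom in the
constants of integration (cf.\ [1]). By (\ref{FG}), $G$ is such a vector
$Y$ for $\varpi=dH$. So $VU_X=\Pi\,dH$.

\vspace{0.2cm}

{\it Step 6. Statement 2).} Let $p$ be independent, and write $Z=\zeta(V)$
for small $\tau>0$. As $\tau\to0$, the points $(\lambda,\zeta(\lambda))$,
with $\lambda$ an eigenvalue, tend to the points of Step 1. Also
$\zeta[\lambda_\alpha^+,\lambda_\alpha^-]=\eta_\alpha(\tau)$, which by
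(\ref{slope}) tends to the slope of $\mathcal C_\alpha$.

For three eigenvalues with distinct limits, the second divided difference
has a nonzero limit by (i). For any other triple we have
$$
\zeta[\lambda_\alpha^+,\lambda_\alpha^-,\lambda]=
\frac{\zeta[\lambda_\alpha^-,\lambda]-\eta_\alpha}{\lambda-\lambda_\alpha^+},
$$
and the limit is nonzero by (ii). By Lemma 3 the Haantjes tensor vanishes
on an open subset of $M$. It is analytic, so it vanishes on $M$.

\vspace{0.2cm}

{\it Step 7. Statement 3).} The spectrum is simple and $\det g\ne0$ on a
dense open set. An operator with simple spectrum and zero Haantjes tensor
is diagonal in suitable local coordinates $R^i$ ([18]; we complexify if
some eigenvalues are not real). For $\br_i=\partial/\partial R^i$, formula
(\ref{lame}) reads
$\partial_j\lambda_i/(\lambda_j-\lambda_i)=\frac12\partial_j\ln g_i$. Hence
$$
\partial_l\frac{\partial_j\lambda_i}{\lambda_j-\lambda_i}=
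\partial_j\frac{\partial_l\lambda_i}{\lambda_l-\lambda_i}
$$
for distinct $i,j,l$. This is the semi-Hamiltonian condition, under which
the generalized hodograph method applies ([8]). Theorem 2 is proved.

\head{Lemma 5.}{\it If $V(O)$ is not scalar on any of the planes
$E_\alpha(0)$, then $V$ has simple spectrum on the ray for small $\tau>0$.}

\head{Proof.}Complete $\ba$ to an analytic basis $\ba,\bb$ of
$E_\alpha(\tau)$. We have $V^\circ\ba=O(\tau)$. Since $V^\circ\ne0$ at
$\tau=0$, the number $\chi_0=g(V^\circ\bb,\bb)|_{\tau=0}$ is not zero. By
(\ref{key}), the form $g(V^\circ\cdot\,,\cdot)$ has determinant
$\tau\iota_\alpha\omega''_\alpha\chi_0+O(\tau^2)$. So $\det V^\circ\ne0$,
that is, $\lambda_\alpha^+\ne\lambda_\alpha^-$. Lemma 5 is proved.

\head{Proof of Theorem 3.}Here $d=1$, $g_0=\Lambda(0)$,
$\sigma_\alpha=\Lambda/k$, $\omega_\alpha=\omega$ and
$\pi_\alpha=k\hat p/\Lambda$. The functions $\omega$ and $\pi_\alpha$ are
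odd and rational in $k$. So the harmonic limit is regular and $p$ is
independent. It remains to check the hypothesis of Lemma 5.

We may replace $u$ by $\av\Phi=u+O(\rho)$. Suppose that $V(O)$ is scalar on
$E_\alpha(0)$. This plane is nondegenerate and orthogonal to $\bk_\beta$
for $\beta\ne\alpha$. So it contains a vector $\bb$ with
$d\rho_\beta(\bb)=\delta_{\alpha\beta}$, and $dG(\bb)=\omega'\,dF(\bb)$.
Choose $s$ with $\av{h_s}_u\ne0$ at $O$. The linearization of
$h_{s*}Q=DJ_s$ gives $\av{J_s}_u=v\av{h_s}_u$ on $\rho=0$. Write $k$ and
$\rho$ for $k^\alpha$ and $\rho_\alpha$. The components of
$dG(\bb)=\omega'dF(\bb)$ corresponding to $\av{h_s}$ and $k^\alpha$ are
$$
du(\bb)=\frac{\av{J_s}_\rho-\omega'\av{h_s}_\rho}{(\omega'-v)\av{h_s}_u},
\qquad
\chi:=\omega^\alpha_\rho+\omega_u\,du(\bb)=0 .
$$
We show that $\chi$ is a rational function of $k$ which is not identically
zero.

This is a Stokes expansion (cf.\ [4]) with $z_\beta=0$ for $\beta\ne\alpha$.
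Write $\omega=vk+\beta_0k^q+\dots$, where $\beta_0\ne0$ and $q\ge3$. Let
$Q_2,Q_3$ be the symmetric polynomial symbols of the quadratic and cubic
parts of $Q$ at $u_0$. Since constants are solutions, $Q_3(0,0,0)=0$. Since
$2Q_2(k,0)=i\omega_u$, we have
$Q_2(k_1,k_2)=\frac i2v_u(k_1+k_2)+\dots$, the dots denoting terms of higher
degree. Let $\gamma$ be the coefficient of $z_\alpha^2$ in $\Phi$. The terms
$z_\alpha^2$ and $z_\alpha|z_\alpha|^2$ in the equation for $\Phi$ give
$$
i\big(2\omega(k)-\omega(2k)\big)\gamma=Q_2(k,k),\qquad
i\omega^\alpha_\rho=2Q_2(2k,-k)\gamma+3Q_3(k,k,-k).
$$
So $\omega^\alpha_\rho$ is rational in $k$, and as $k\to0$
$$
\omega^\alpha_\rho=-\frac{v_u^2}{(2^q-2)\beta_0}\,k^{2-q}\,(1+O(k)).
$$
The quantities $\av{h_s}_\rho$ and $\av{J_s}_\rho$ are polynomials in $k$.
At $k=0$ they equal the second derivatives in $u$ of $h_s$ and $J_s$ on
constants. Therefore
$\av{J_s}_\rho-\omega'\av{h_s}_\rho=v_u\av{h_s}_u+O(k)$, and
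$$
\chi=\frac{v_u^2}{\beta_0}\,k^{2-q}\Big(\frac1q-\frac1{2^q-2}+O(k)\Big).
$$
This is not identically zero, because $2^q-2>q$. The expansion concerns
only the rational function $\chi$, so the family need not exist for small
$k$.

In Step 1 we may choose every $k_0^\alpha$ outside the finitely many zeros
and poles of $\chi$ and of $2\omega(k)-\omega(2k)$. Then Lemma 5 and
Theorem 2 apply. Theorem 3 is proved.

\vspace{1cm}

When (\ref{pde}) has two symplectic structures, the Riemann invariants can
be found in another way, without integration. Let $\Omega^\sharp$ be a
second structure of the form (\ref{Om}), with its own Hamiltonian and
potentials, and let $g^\sharp$ be its averaged metric. The two structures
are not assumed to be compatible.

\head{Theorem 4.}{\it Near a point where $V$ has simple spectrum and
$\det g\ne0$, the roots $R^1,\dots,R^N$ of the equation
\begin{equation}\label{roots}
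\det(g^\sharp-R\,g)=0
\end{equation}
satisfy $R^i_T=\lambda_iR^i_X$ by virtue of (\ref{wh}). If no constant
$R\in\mathbb C$ solves (\ref{roots}) on all of $M$, then on a dense open
part of this neighbourhood the roots form a complete set of Riemann
invariants, and (\ref{wh}) is semi-Hamiltonian.}

\head{Proof.}Both metrics are diagonal in the frame $\br_i$, so
$R^i=g_i^\sharp/g_i$. The bracket in (\ref{lame}) depends only on $V$ and
the frame. Hence $\br_jR^i=0$ for $j\ne i$, that is,
$dR^i\circ V=\lambda_i\,dR^i$. By analyticity, a locally constant root
would solve (\ref{roots}) on all of $M$. Otherwise the $dR^i$ are, on a
dense open set, nonzero left eigenvectors for distinct eigenvalues, so they
are independent. Step 7 then applies. Theorem 4 is proved.

\gap

For systems already in diagonal form, the freedom
$g_i\to g_i\,f_i(R^i)$ behind Theorem 4 is known from [8]. If the family
has a regular harmonic limit, the condition on constant roots is easy to
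test. By Step 2, at $\rho=0$ and in the coordinates $(k,\rho,u)$,
$$
\det(g^\sharp-Rg)=\pm\det(g_0^\sharp-Rg_0)
\prod_\alpha(\sigma_\alpha^\sharp-R\,\sigma_\alpha)^2 .
$$

As an illustration take the KdV equation
$\varphi_t=6\varphi\varphi_x-\varphi_{xxx}$, with $\Omega=D^{-1}$ and
$\Omega^\sharp=-D+2(D^{-1}\varphi+\varphi D^{-1})$ ([1]). Here
$\omega=6uk+k^3$, $\Lambda=1$ and $\Lambda^\sharp=k^2+4u$. For $\Omega$,
Theorem 3 needs only the conserved density $\varphi_{xx}^2+\dots$. For
$\Omega^\sharp$ and $u_0\ne0$ it needs no information beyond the structure
itself. The densities $\varphi$ and $\varphi^2$ occur in its nonlocal part,
and $p=\frac12(\varphi-u_0)^2$, with $\hat p=1$, is independent. At zero
amplitude the roots of (\ref{roots}) are $4u$ and the double roots
$4u+(k^\alpha)^2$. Up to the factor $4$, these are the limiting positions
of the branch points used in [11].

\gap

We end with three remarks on the hypotheses.

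The auxiliary flows of [2] are not needed for statement 2) of Theorem 2.
Its proof uses potentials only near $O$, where they exist by Step 2.

If such flows are given, and are Hamiltonian with conserved Hamiltonians,
they can supply $p$. Linearizing (\ref{ham}) for one of them at
$\varphi_0$ shows that, in the scalar case, $\pi_\alpha$ is its dispersion
law. Let $m\ge3$, and let the matrix of frequencies remain nondegenerate at
zero amplitude. Then these laws cannot all be combinations of $k$ and
$\omega$. In this situation the conservation law required in Theorem 3 is
already present.

Simplicity of the spectrum in statement 3) cannot be dropped. For a linear
dispersive equation the Whitham system contains the Jordan blocks
$k_T=\omega'k_X$, $I_T=(\omega'I)_X$. Finally, as in [2], the existence of
the family and of the closed system (\ref{wh}) is assumed. We make no
statement about the approximation of exact solutions by modulated waves.

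\gap

\noindent
[1] A.Ya. Maltsev, S.P. Novikov, Physica D {\bf 156} (2001), 53--80.

\noindent
[2] A.Ya. Maltsev, The averaging of weakly nonlocal Symplectic Structures,
arXiv:nlin/0405018.

\noindent
[3] A.Ya. Maltsev, J. Phys. A {\bf 38} (2005), 637--682; arXiv:nlin/0405060.

\noindent
[4] G.B. Whitham, Linear and Nonlinear Waves, Wiley, New York (1974).

\noindent
[5] J.C. Luke, Proc. Roy. Soc. London A {\bf 292} (1966), 403--412.

\noindent
[6] B.A. Dubrovin, S.P. Novikov, Russian Math. Surveys {\bf 44}:6 (1989),
35--124.

\noindent
[7] E.V. Ferapontov, Funct. Anal. Appl. {\bf 25}:3 (1991), 195--204.

\noindent
[8] S.P. Tsarev, Math. USSR Izvestiya {\bf 37} (1991), 397--419.

\noindent
[9] A.Ya. Maltsev, On the compatible weakly-nonlocal Poisson brackets of
Hydrodynamic Type, arXiv:nlin/0111015.

\noindent
[10] A.Ya. Maltsev, The averaging of non-local Hamiltonian structures in
Whitham's method, arXiv:solv-int/9910011.

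\noindent
[11] H. Flaschka, M.G. Forest, D.W. McLaughlin, Comm. Pure Appl. Math.
{\bf 33} (1980), 739--784.

\noindent
[12] I.M. Krichever, Funct. Anal. Appl. {\bf 22}:3 (1988), 200--213.

\noindent
[13] S. Benzoni-Gavage, C. Mietka, L.M. Rodrigues, Modulated equations of
Hamiltonian PDEs and dispersive shocks, arXiv:1911.10067.

\noindent
[14] E.V. Ferapontov, D.G. Marshall, Differential-geometric approach to the
integrability of hydrodynamic chains: the Haantjes tensor,
arXiv:nlin/0505013.

\noindent
[15] A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev, Existence of Riemannian
invariants for integrable systems of hydrodynamic type, arXiv:2602.18687.

\noindent
[16] A. Arsie, P. Lorenzoni, Haantjes torsion and integrability: a proof of
Bolsinov--Konyaev--Matveev's conjecture, arXiv:2607.29373.

\noindent
[17] W.D. Hayes, Proc. Roy. Soc. London A {\bf 320} (1970), 187--208.

\noindent
[18] J. Haantjes, Indag. Math. {\bf 17} (1955), 158--162.

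\end{document}
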